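\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\mono}{\operatorname{mono}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SP}{\mathsf{\#P}}

\title{Tutte Meets Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of evaluating the \emph{Tutte polynomial} on graphs of \emph{bounded clique-width}. The polynomial encodes many counting invariants, such as the numbers of forests, colourings and connected spanning subgraphs. Gim\'enez, Hlin\v{e}n\'y and Noy computed it in subexponential time on these graphs. Their work left open whether polynomial time is possible, even for cographs.

We first give polynomial-time algorithms for the points $(x,y)$ at which $(x-1)(y-1)$ is a positive integer, $y=0$, or $y$ is a root of unity. The case $y=1$ shows that spanning forests can be counted in polynomial time on every class of bounded clique-width.

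We then prove that every other algebraic point is $\SP$-hard, already on cographs. Hence one dichotomy holds for every bound $k\ge2$ on the clique-width. In particular, network reliability is $\SP$-hard on cographs. The polynomial as a whole is $\SP$-hard even on complete multipartite graphs.
\end{abstract}

\section{Introduction}

A basic task in counting complexity is to find out which structural restrictions make a hard graph invariant easy. We study this question for the \emph{Tutte polynomial} and for the restriction of \emph{bounded clique-width}.

The Tutte polynomial $T_G(x,y)$ specializes to the chromatic, flow and reliability polynomials, and to the partition function of the Potts model. Jaeger, Vertigan and Welsh~\cite{JVW} proved that evaluating it is $\SP$-hard everywhere except on one hyperbola and at finitely many further points. On graphs of bounded treewidth, the whole polynomial can be computed in polynomial time~\cite{And,Nob}. Clique-width extends the reach of treewidth to dense graphs: every class of bounded treewidth has bounded clique-width, and so does the class of complete graphs. The graphs of clique-width at most two are the \emph{cographs}, which are built from single vertices by disjoint unions and joins~\cite{CO}.

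It is therefore natural to ask whether the Tutte polynomial is computable in polynomial time when the clique-width is bounded. Gim\'enez, Hlin\v{e}n\'y and Noy~\cite{GHN} gave an algorithm that takes time $\exp(O(n^{1-\varepsilon}))$ on $n$-vertex graphs, where $\varepsilon>0$ depends on the width. To our knowledge, neither a polynomial-time algorithm nor a hardness proof has been found since, even for cographs. The usual hardness proofs subdivide edges, and this operation does not keep the clique-width bounded.

\paragraph{Our results.}
We answer the question, and we classify every point with algebraic coordinates. Call $(x,y)$ \emph{special} if
\[
(x-1)(y-1)\in\{1,2,3,\dots\},\qquad\text{or}\qquad y=0,\qquad\text{or}\qquad y\text{ is a root of unity}.
\]
We first show that special points can be evaluated in polynomial time on every class of bounded clique-width. The new cases are the roots of unity, including the line $y=1$, which counts forests. We then show that every other point is $\SP$-hard on cographs.

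The hardness proof shares the general idea of varying a gadget and solving a linear system with the argument by which Aziz and de Keijzer~\cite{AdK} proved that the Shapley value of matching games is $\SP$-complete. They join a new vertex to the whole input graph and attach a tail of variable length to it. The oracle's answers then form a linear system in counts stratified by size, and the system is solvable because its matrix is related to Pascal's triangle. We join the input to a number of disjoint cliques and vary their size. The resulting equations are contaminated by other terms, which we remove using a suitable absolute value on the field of the point. Inverting a Pascal matrix then sets the size of the cliques formally to zero. This reveals the colourings of the input stratified by the number of colours, and those counts encode bin packing. Two routine proofs are given in the appendix.

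\paragraph{Related work.}
Vertigan~\cite{Ver} classified the points of the Tutte plane for planar graphs. For bounded clique-width, Makowsky, Rotics, Averbouch and Godlin~\cite{MRAG} computed the chromatic polynomial in polynomial time, which settles the line $y=0$. The points at which $(x-1)(y-1)$ is a positive integer yield to a routine dynamic program. We claim no novelty for these two cases. Fomin, Golovach, Lokshtanov and Saurabh~\cite{FGLS} showed that colouring is $\mathsf{W[1]}$-hard when parameterized by clique-width. Such lower bounds do not exclude polynomial time for each fixed width.

Several of our ingredients have earlier sources. Linial~\cite{Lin} used joins with a clique to shift the argument of the chromatic polynomial. Lafond, L\'opez S\'anchez and Luo~\cite{LLL} used unary bin packing to prove that cluster editing is hard on cographs. Our formula for forests is an expanded form of the fermionic integral of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS}. We evaluate it by recording paths according to the labels of their ends, as in the Hamiltonicity algorithm of Espelage, Gurski and Wanke~\cite{EGW}.

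\section{Preliminaries}

All graphs are finite, simple and non-empty. We write $[n]=\{1,\dots,n\}$ and $(z)_r=z(z-1)\cdots(z-r+1)$. We regard $\binom zr=(z)_r/r!$ as a polynomial in $z$, and we put $0^0=1$.

Let $G=(V,E)$ have $n$ vertices. For $A\subseteq E$, let $c(A)$ be the number of components of $(V,A)$. The \emph{Tutte polynomial} and the \emph{Potts polynomial} of $G$ are
\begin{align*}
T_G(x,y)&=\sum_{A\subseteq E}(x-1)^{c(A)-c(E)}(y-1)^{|A|+c(A)-n},\\
Z_G(Q,y)&=\sum_{A\subseteq E}Q^{c(A)}(y-1)^{|A|}.
\end{align*}
For a colouring $\kappa:V\to[m]$, not necessarily proper, let $\mono_G(\kappa)$ be the number of edges whose ends have the same colour. For a partition $\pi$ of $V$, let $|\pi|$ be its number of blocks, and let $\mono_G(\pi)$ be the number of edges inside blocks. Expanding $y^{\mono_G(\kappa)}$ as a product over the edges gives the standard identity
\[
Z_G(m,y)=\sum_{\kappa:V\to[m]}y^{\mono_G(\kappa)}.
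\]
Grouping the colourings by their colour classes gives an identity for every positive integer $Q$, and hence for polynomials in $Q$:
\begin{equation}\label{eq:strata}
Z_G(Q,y)=\sum_{\ell=1}^n (Q)_\ell\, b_\ell(G),\qquad\text{where}\quad b_\ell(G)=\sum_{|\pi|=\ell}y^{\mono_G(\pi)}.
\end{equation}

A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ by four operations: creating a labelled vertex, taking a disjoint union, changing all labels $i$ to $j$, and inserting all edges between two distinct labels $i$ and $j$. The \emph{clique-width} of a graph is the least $k$ for which some $k$-expression builds it. An expression is \emph{irredundant} if it never inserts an edge that is already present. For fixed $k$, a $(2^{3k+2}-1)$-expression of a graph of clique-width at most $k$ can be found in polynomial time~\cite{OS}. Any expression can be made irredundant in polynomial time without new labels~\cite{CO}. Our algorithms therefore assume that an irredundant $k$-expression is given, with $k$ constant.

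The \emph{join} $G\vee G'$ is the disjoint union of $G$ and $G'$ together with all edges between them. We write $jK_L$ for the disjoint union of $j$ cliques of size $L$.

Fix algebraic numbers $x$ and $y$, and put
\[
q=(x-1)(y-1),\qquad K=\mathbb{Q}(x,y).
\]
Elements of $K$ are represented exactly, by their rational coordinates in a fixed integral basis. Hardness refers to polynomial-time Turing reductions. We study the following problem.

\medskip\noindent
{\sc Tutte}$(x,y)$\\
Instance: A graph $G$.\\
Question: Compute $T_G(x,y)$.

\subsection{General insights}

Comparing the two definitions term by term and using \eqref{eq:strata} gives the following relation. It remains valid when $q=0$.

\begin{observation}\label{obs:TZ}
If $y\neq1$, then $(y-1)^{n-c(E)}T_G(x,y)$ is the value at $Q=q$ of the polynomial $Q^{-c(E)}Z_G(Q,y)$. In particular, if $G$ is connected, then
\[
(y-1)^{n-1}T_G(x,y)=\sum_{\pi}(q-1)_{|\pi|-1}\,y^{\mono_G(\pi)},
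\]
where $\pi$ ranges over the partitions of $V$.
\end{observation}

One of our reductions needs $y$ to be large, and another needs it to be small. Both are possible if we choose how to measure size. By a \emph{place} of $K$ we mean an absolute value of one of two kinds:
\begin{itemize}
\item $|\alpha|$ is the modulus of $\sigma(\alpha)$, for an embedding $\sigma:K\to\mathbb{C}$;
\item $|\alpha|=\mathrm{N}(\mathfrak p)^{-\ord_{\mathfrak p}(\alpha)}$, for a non-zero prime ideal $\mathfrak p$ of the ring of integers $\mathcal O_K$.
\end{itemize}
Every place is multiplicative and satisfies the triangle inequality. In particular, $|a|\le a$ for positive integers $a$.

\begin{lemma}\label{lem:places}
If $y$ is neither zero nor a root of unity, then $K$ has a place with $|y|>1$ and a place with $|y|<1$.
\end{lemma}
\begin{proof}
If $y\notin\mathcal O_K$, then $\ord_{\mathfrak p}(y)<0$ for some $\mathfrak p$. Otherwise we use Kronecker's theorem: a non-zero algebraic integer whose conjugates all have modulus at most one is a root of unity. In both cases we obtain a place with $|y|>1$. For the second place, apply the same argument to $1/y$. \qed
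\end{proof}

The \emph{weight} of a polynomial with integer coefficients is the sum of the moduli of its coefficients. Let $y\ne0$ and let $\Delta$ be a positive integer. We call $\alpha\in K$ \emph{$\Delta$-bounded} if $\alpha=F(q,y,y^{-1})$ for some integer polynomial $F$ of total degree at most $\Delta$ and weight at most $2^\Delta$. Such a number can be recovered from a good approximation at a single place.

\begin{lemma}[Rounding]\label{lem:round}
Fix $(x,y)$ with $y\neq0$, and fix a place of $K$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] Every $\Delta$-bounded $\alpha$ satisfies $|\alpha|\le2^{C\Delta}$.
\item[(ii)] Given $\Delta$ in unary and $\beta\in K$ such that $|\alpha-\beta|\le2^{-C\Delta}$ for some $\Delta$-bounded $\alpha$, one can compute $\alpha$ in polynomial time.
\end{enumerate}
\end{lemma}

For rational points this amounts to rounding, or to reduction modulo a prime power. The general proof is in the appendix.

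\section{Exact algorithms for special points}

The line $y=1$ needs its own algorithm, because the Potts polynomial carries no information there. A single dynamic program handles the other special points.

\subsection{The line $y=1$}

Let $F_G(t)=\sum_A t^{c(A)}$, where $A$ ranges over the edge sets of the spanning forests of $G$. Then $T_G(x,1)$ is the value of the polynomial $t^{-c(E)}F_G(t)$ at $t=x-1$. Let $\Lambda$ be the Laplacian matrix of $G$, and write $X[U]$ for the principal submatrix of a matrix $X$ on the index set $U$.

\begin{lemma}[cf.~\cite{CJSSS}]\label{lem:forest}
With $M$ ranging over all matchings of $G$,
\[
F_G(t)=\sum_M(-t)^{|M|}\det\big((\Lambda+tI)[V\setminus V(M)]\big).
\]
\end{lemma}
\begin{proof}
By the matrix-tree theorem, $\det\Lambda[V\setminus S]$ counts the spanning forests in which every tree contains exactly one vertex of $S$. Expand each determinant in powers of $t$. The right-hand side then counts triples $(M,R,A')$ with weight $(-t)^{|M|}t^{|R|}$. Here $R\subseteq V\setminus V(M)$, and $A'$ is a spanning forest with exactly one vertex of $R\cup V(M)$ in each tree.

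The set $A'\cup M$ is a spanning forest in which each tree has exactly one mark: either a vertex of $R$ or an edge of $M$. Every forest marked in this way comes from exactly one triple. A marked vertex has weight $t$ and a marked edge has weight $-t$. A tree has one more vertex than it has edges, so its possible marks have total weight $t$. \qed
\end{proof}

\begin{theorem}\label{thm:forest}
On graphs of bounded clique-width, the polynomial $F_G(t)$ can be computed in polynomial time. Hence so can $T_G(x,1)$.
\end{theorem}
\begin{proof}
Expand the determinants of Lemma~\ref{lem:forest} over permutations. A fixed point $v$ contributes $\deg_G(v)+t$. A cycle of length $r\ge2$ must follow edges of $G$, and it contributes $(-1)^{r-1}(-1)^r=-1$.

Let $G'$ be the labelled graph built by a subexpression. A \emph{configuration} of $G'$ consists of:
\begin{itemize}
\item a division of the vertices into \emph{idle}, \emph{paired} and \emph{cyclic} vertices;
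\item a matching of $G'$ on some of the paired vertices;
\item a set of arcs between cyclic vertices, with all in-degrees and out-degrees at most one. Each arc is an orientation of an edge of $G'$, and both orientations of an edge may be used.
\end{itemize}
The arcs split the cyclic vertices into directed cycles and directed paths, where a vertex without arcs counts as a path. The weight of a configuration is the product of a factor $\deg_G(v)+t$ for each idle vertex $v$, a factor $-t$ for each matching edge, and a factor $-1$ for each directed cycle. Its \emph{profile} records, for all labels $g$ and $h$, the number $a_{gh}$ of paths from label $g$ to label $h$ and the number $u_g$ of unmatched paired vertices with label $g$. Then $F_G(t)$ is the total weight of the configurations of $G$ whose profile is zero.

There are at most $(n+1)^{k^2+k}$ profiles. For each subexpression we tabulate the total weight of each profile. The table of a single vertex is immediate, relabelling maps profiles to profiles, and a disjoint union is a convolution of two tables.

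Now suppose that all edges between labels $i$ and $j$ are inserted. By irredundancy, they are all new. We extend the configurations in three phases: by arcs from label $i$ to label $j$, by arcs from $j$ to $i$, and by matching edges. In the first phase, one more arc does one of two things.
\begin{itemize}
\item It closes a path from $j$ to $i$ into a cycle. There are $a_{ji}$ ways to do this, and the weight is multiplied by $-1$.
\item It links a path from $g$ to $i$ and a different path from $j$ to $h$ into a path from $g$ to $h$. There are $a_{gi}a_{jh}$ ways to do this, or $a_{ji}(a_{ji}-1)$ ways if $(g,h)=(j,i)$.
\end{itemize}
These numbers and the resulting profiles depend only on the old profile. Adding one arc therefore acts on the table as an explicit linear map $X$. Each admissible set of $r$ new arcs can be added in $r!$ orders, so the whole phase acts as $\sum_{r=0}^nX^r/r!$. The second phase is symmetric. The third is treated in the same way, with $u_iu_j$ choices for one more matching edge, each of weight $-t$.

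All table entries are integer polynomials of degree at most $n$ whose coefficients have polynomially many bits. The running time is thus polynomial. \qed
\end{proof}

\subsection{The other special points}

\begin{theorem}\label{thm:special}
If $(x,y)$ is special, then {\sc Tutte}$(x,y)$ can be solved in polynomial time on graphs of bounded clique-width.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:forest} we may assume that $y\neq1$, so Observation~\ref{obs:TZ} applies.

Suppose first that $q$ is a positive integer. It suffices to compute $Z_G(q,y)$. Classify the $q$-colourings of each subexpression by the number of vertices of each colour and label, and store the sum of $y^{\mono(\kappa)}$ over each class. There are at most $(n+1)^{kq}$ classes. Unions and relabellings act on them in the obvious way. The number of monochromatic edges created by an insertion depends only on the class. This gives a polynomial-time algorithm.

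Now suppose that $y=0$ or that $y$ is a root of unity of order $r$. Let $\mathcal R$ be the Boolean semiring in the first case and $\mathbb{Z}/r\mathbb{Z}$ in the second. For a non-negative integer $a$, the power $y^a$ depends only on the image of $a$ in $\mathcal R$. We compute $Z_G(m,y)$ for every $m\in[n+1]$. Interpolation then yields the polynomial $Z_G(Q,y)$, whose degree in $Q$ is at most $n$.

Consider an $m$-colouring of a subexpression. The \emph{type} of a colour is the vector in $\mathcal R^k$ whose $i$th entry is the image of the number of vertices with that colour and label $i$. The \emph{histogram} $h$ of the colouring gives the number $h(a)$ of colours of each type $a$. Let $W(h)$ be the sum of $y^{\mono(\kappa)}$ over the colourings with histogram $h$. There are $\mu(h)=m!/\prod_ah(a)!$ assignments of types to colours with histogram $h$. By the symmetry between colours, each of them accounts for the same weight $W(h)/\mu(h)$.

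The table of a single vertex is immediate, and relabelling maps histograms to histograms. Inserting the edges between labels $i$ and $j$ multiplies $W(h)$ by $y^{\sum_ah(a)a_ia_j}$. For a disjoint union with tables $W_1$ and $W_2$, enumerate the histograms $g$ of $m$ colours over pairs of types. Let $h_1$ and $h_2$ be the two marginals of $g$, and let $h$ be the histogram obtained by adding the two types in each pair. Then $g$ contributes
\[
\mu(g)\,\frac{W_1(h_1)}{\mu(h_1)}\,\frac{W_2(h_2)}{\mu(h_2)}
\]
to $W(h)$. There are at most $(m+1)^{|\mathcal R|^{2k}}$ choices of $g$, and all numbers have polynomial size. \qed
\end{proof}

\section{Computational complexity of the remaining points}

We first show that the Potts polynomial is hard on complete multipartite graphs when the number of colours belongs to the input. We then show that a single non-special point gives access to every number of colours. The starting point is the following problem.

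\medskip\noindent
{\sc \#BalancedPartition}\\
Instance: Positive integers $r_1,\dots,r_h$, $m$ and $B$, in unary, with $\sum_ir_i=mB$.\\
Question: Compute the number of maps $f:[h]\to[m]$ such that $\sum_{i:f(i)=c}r_i=B$ for every $c\in[m]$.

\begin{lemma}\label{lem:bins}
{\sc \#BalancedPartition} is $\SP$-hard.
\end{lemma}

This is known in substance; see e.g.\ the remarks on {\sc 3-Partition} in~\cite{PP}. The appendix contains a proof for the exact form that we use.

Fix an instance, and let $\nu$ be its answer. For $L\ge1$, let $G_L$ be the complete multipartite graph with parts of sizes $Lr_1,\dots,Lr_h$. Consider an $m$-colouring $\kappa$ of $G_L$ with colour classes of sizes $N_1,\dots,N_m$. Let $\sep(\kappa)$ be the number of pairs of vertices that lie in the same part and have different colours. Counting the pairs of equal colour gives
\[
\sum_c\binom{N_c}2=\mono(\kappa)+\sum_i\binom{Lr_i}2-\sep(\kappa).
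\]
Put $e_L=m\binom{LB}2-\sum_i\binom{Lr_i}2$. Since $\sum_cN_c=mLB$, we obtain
\begin{equation}\label{eq:excess}
\mono(\kappa)=e_L+\frac12\sum_{c=1}^m(N_c-LB)^2+\sep(\kappa).
\end{equation}
Thus $\mono(\kappa)\ge e_L$. Equality holds exactly when each part is monochromatic and all colour classes have the same size. There are $\nu$ such colourings.

\begin{theorem}\label{thm:whole}
Computing the coefficients of the Tutte polynomial is $\SP$-hard on complete multipartite graphs.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:TZ}, the polynomial $T_{G_1}$ yields $Z_{G_1}(m,Y)$ as a polynomial in $Y$. By \eqref{eq:excess}, the coefficient of $Y^{e_1}$ in it is $\nu$. \qed
\end{proof}

The same argument works for one fixed value of $y$ if the parts are made large.

\begin{lemma}\label{lem:potts}
Suppose that $y$ is neither zero nor a root of unity. Given a complete multipartite graph $G$ and a positive integer $m$ in unary, it is $\SP$-hard to compute $Z_G(m,y)$.
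\end{lemma}
\begin{proof}
Fix a place with $|y|<1$. Take an instance of {\sc \#BalancedPartition}, and put $w=mB$ and $L=w^3$. Note that $h,m\le w$. We may assume that $w$ exceeds any given constant.

For an $m$-colouring $\kappa$ of $G_L$, let $d_i$ be the number of vertices in the $i$th part that do not have its most frequent colour, and let $d=\sum_id_i$. Every vertex of the $i$th part differs in colour from at least $d_i$ vertices of that part. Hence $\sep(\kappa)\ge Ld/2$. If $d=0$ and $\mono(\kappa)\ne e_L$, then some $N_c-LB$ is a non-zero multiple of $L$, so \eqref{eq:excess} gives $\mono(\kappa)-e_L\ge L/2$.

A colouring is specified by the most frequent colour of each part and by the $d$ exceptional vertices with their colours. So at most $m^h(Lwm)^d\le w^ww^{5d}$ colourings have a given value of $d$. Therefore
\[
\big|y^{-e_L}Z_{G_L}(m,y)-\nu\big|\le w^w\Big(|y|^{L/2}+\sum_{d\ge1}\big(w^5|y|^{L/2}\big)^d\Big)\le2^{-\Omega(w^3)}.
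\]
The integer $\nu\le w^w$ is $w^2$-bounded, so Lemma~\ref{lem:round} recovers it. \qed
\end{proof}

The next lemma is the main step. It holds for arbitrary graphs $G$.

\begin{lemma}\label{lem:main}
Suppose that $(x,y)$ is not special, and let $G$ have $n$ vertices. The numbers $b_1(G),\dots,b_n(G)$ can be computed in polynomial time with an oracle for $T_H(x,y)$ on the graphs $H=G\vee jK_L$, where $j\le n$ and $L\le2n^5$.
\end{lemma}
\begin{proof}
Fix a place with $|y|>1$. All implicit constants depend only on the point and on this place. We may assume that $n$ exceeds any such constant, because smaller graphs can be handled by enumeration. Put
\[
D=8n^2,\qquad L_0=n^5,\qquad \Delta=100n^4.
\]
Let $j\in[n]$ and $L\in\{L_0,\dots,L_0+D\}$. The graph $H=G\vee jK_L$ is connected and has $N=n+jL\le3n^6$ vertices. Call its added cliques $C_1,\dots,C_j$. By Observation~\ref{obs:TZ}, one oracle call gives
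\begin{equation}\label{eq:Phi}
\Phi=\sum_\pi(q-1)_{|\pi|-1}\,y^{\mono_H(\pi)-j\binom L2},
\end{equation}
where $\pi$ ranges over the partitions of $V(H)$.

\medskip\noindent\emph{Part 1: expanding $\Phi$ in powers of $y^L$.}
Given $\pi$, choose for each $i$ a block that meets $C_i$ in as many vertices as possible, breaking ties by a fixed rule. Call this intersection the \emph{core} of $C_i$, and call the other $d_i$ vertices of $C_i$ its \emph{strays}. The \emph{defect} of $\pi$ is $d=\sum_id_i$. The \emph{pattern} of $\pi$ is the partition obtained by shrinking each core to a single \emph{token} and renaming the strays of $C_i$, in increasing order, as $(i,1),\dots,(i,d_i)$. It is a partition of $n+j+d\le\min(N,2n+d)$ objects, and it has as many blocks as $\pi$.

The set of strays and the pattern determine $\pi$. So at most $N^dN^{2n+d}$ partitions have defect $d$. For each of them, the polynomial $(Q-1)_{|\pi|-1}$ has degree at most $2n+d$ and weight $|\pi|!\le N^{2n+d}$. Consequently,
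\begin{equation}\label{eq:weight}
\sum_{\pi\text{ of defect }d}\operatorname{weight}\big((Q-1)_{|\pi|-1}\big)\le N^{4n+3d}.
\end{equation}

Consider first a partition of defect $d>D$. Each vertex of $C_i$ is separated from at least $d_i$ other vertices of $C_i$. Thus at least $Ld/2$ edges of the cliques join different blocks. Outside the cliques, $H$ has at most $n^2+jnL\le2n^2L$ edges. Hence
\[
\mono_H(\pi)-j\binom L2\le2n^2L-\frac{Ld}2\le-\frac{Ld}4.
\]
Let $R$ be the total contribution to \eqref{eq:Phi} of the partitions of defect greater than $D$, and put $\theta=\max(1,|q|)$. For $d>D$ we have $4n+3d\le4d$ and $2n+d\le2d$, so \eqref{eq:weight} gives
\begin{equation}\label{eq:tail}
|R|\le\sum_{d>D}\big(N^4\theta^2|y|^{-L/4}\big)^d\le\sum_{d>D}\big(\tfrac12|y|^{-L/8}\big)^d\le|y|^{-L}.
\end{equation}

Now consider the partitions of defect $d\le D$. Since $L>2D$, each core contains more than half of its clique, and no ties occur. The patterns for given $d_1,\dots,d_j$ are therefore exactly the partitions $\rho$ of $V(G)$, the $j$ tokens and the names $(i,a)$ in which no $(i,a)$ shares a block with token $i$. This set of patterns does not depend on $L$. Each of them belongs to exactly $\prod_i\binom L{d_i}$ partitions $\pi$.

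The following quantities depend only on the pattern $\rho$:
\begin{itemize}
\item the number $s_i$ of vertices of $G$ in the block of token $i$;
\item the number $u_i\le\binom{d_i}2$ of pairs of strays of $C_i$ that share a block;
\item the number $t_i\le d_in$ of pairs of a stray of $C_i$ and a vertex of $G$ that share a block.
\end{itemize}
Write $\rho_G$ for the restriction of $\rho$ to $V(G)$. Then
\[
\mono_H(\pi)=\mono_G(\rho_G)+\sum_{i=1}^j\Big(\binom{L-d_i}2+u_i+(L-d_i)s_i+t_i\Big).
\]
Put $s=\sum_is_i\le n^2$. Using $\binom{L-d_i}2=\binom L2-d_iL+\binom{d_i+1}2$, we get
\[
\mono_H(\pi)-j\binom L2=L(s-d)+e(\rho),
\]
where
\[
e(\rho)=\mono_G(\rho_G)+\sum_{i=1}^j\Big(\binom{d_i+1}2+u_i-d_is_i+t_i\Big).
\]
The integer $e(\rho)$ does not depend on $L$, and it lies between $-(n+d)^2$ and $(n+d)^2$. Collecting terms by the value of $s-d$, we arrive at
\begin{equation}\label{eq:digits}
\Phi=\sum_{r=-D}^{n^2}P_{j,r}(L)\,y^{rL}+R,
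\end{equation}
where
\begin{equation}\label{eq:P}
P_{j,r}(z)=\sum_{\substack{d_1,\dots,d_j,\ \rho\\ d\le D,\ s-d=r}}\ \prod_{i=1}^j\binom z{d_i}\cdot(q-1)_{|\rho|-1}\,y^{e(\rho)}.
\end{equation}
Each $P_{j,r}$ is a polynomial in $z$ of degree at most $D$, and its coefficients do not depend on $L$.

\medskip\noindent\emph{Part 2: reading off $P_{j,0}(L)$.}
Each value $P_{j,r}(L)$ is an integer polynomial in $q$, $y$ and $y^{-1}$. Its degree is at most $2n+D+(n+D)^2\le\Delta$. By \eqref{eq:weight}, its weight is at most $(D+1)N^{4n+3D}\le2^\Delta$. So $P_{j,r}(L)$ is $\Delta$-bounded.

We compute these values for $r=n^2,n^2-1,\dots,0$ in turn. Once the values for all $r'>r$ are known, form
\[
\beta=y^{-rL}\Big(\Phi-\sum_{r'>r}P_{j,r'}(L)\,y^{r'L}\Big).
\]
Since $r\ge0$, it follows from \eqref{eq:tail}, \eqref{eq:digits} and Lemma~\ref{lem:round}(i) that
\[
|\beta-P_{j,r}(L)|\le\big((n^2+D)2^{C\Delta}+1\big)|y|^{-L}\le2^{-C\Delta}.
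\]
The last inequality holds because $L\ge n^5$ while $\Delta=O(n^4)$. Lemma~\ref{lem:round}(ii) now yields $P_{j,r}(L)$ exactly. In particular, we obtain $P_{j,0}(L)$.

\medskip\noindent\emph{Part 3: two linear systems.}
Write $P_{j,0}(z)=\sum_{i=0}^Da_i\binom{z-L_0}i$. The values computed in Part 2 satisfy
\[
\begin{pmatrix}
\binom00&0&\cdots&0\\[2pt]
\binom10&\binom11&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
\binom D0&\binom D1&\cdots&\binom DD
\end{pmatrix}
\begin{pmatrix}a_0\\a_1\\\vdots\\a_D\end{pmatrix}
=
\begin{pmatrix}P_{j,0}(L_0)\\P_{j,0}(L_0+1)\\\vdots\\P_{j,0}(L_0+D)\end{pmatrix}.
\]
This Pascal matrix has determinant one. We can therefore compute the polynomial $P_{j,0}$ and evaluate it at $z=0$.

At $z=0$, every term of \eqref{eq:P} with some $d_i\ge1$ vanishes. The surviving terms of $P_{j,0}$ have $d=0$, and hence $s=0$. Such a pattern has no strays, and no token shares a block with a vertex of $G$. It is thus a partition $\rho_G$ of $V(G)$ together with a partition $\tau$ of the $j$ tokens, and $e(\rho)=\mono_G(\rho_G)$. We use the identities
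\[
(q-1)_{\ell+|\tau|-1}=(q-1)_{\ell-1}(q-\ell)_{|\tau|}\qquad\text{and}\qquad\sum_\tau(z)_{|\tau|}=z^j.
\]
The second one counts the maps from $[j]$ to a $z$-element set according to their fibres. They give
\begin{equation}\label{eq:vander}
P_{j,0}(0)=\sum_{\ell=1}^n(q-\ell)^j\,(q-1)_{\ell-1}\,b_\ell(G)\qquad(j\in[n]).
\end{equation}
Because $q$ is not a positive integer, the numbers $q-1,\dots,q-n$ are distinct and non-zero. So the matrix $\big((q-\ell)^j\big)_{j,\ell\in[n]}$ is nonsingular, and every factor $(q-1)_{\ell-1}$ is non-zero. Solving \eqref{eq:vander} yields all the numbers $b_\ell(G)$.

The procedure makes $n(D+1)$ oracle calls. All exponents are polynomial in $n$, so all numbers have polynomial size. \qed
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $x$ and $y$ be algebraic numbers, and let $k\ge2$. If $(x,y)$ is special, then {\sc Tutte}$(x,y)$ can be solved in polynomial time on graphs of clique-width at most $k$. Otherwise it is $\SP$-hard, even on connected cographs.
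\end{theorem}
\begin{proof}
The first statement is Theorem~\ref{thm:special}. Suppose that $(x,y)$ is not special, and let $G$ be a complete multipartite graph. Then every graph $G\vee jK_L$ is a connected cograph. By Lemma~\ref{lem:main}, an oracle for {\sc Tutte}$(x,y)$ on connected cographs yields the numbers $b_\ell(G)$. By \eqref{eq:strata}, these yield $Z_G(m,y)$ for any given $m$. Computing that value is $\SP$-hard by Lemma~\ref{lem:potts}. \qed
\end{proof}

\begin{corollary}
On cographs, it is $\SP$-complete to count the connected spanning subgraphs, and to count the strongly connected orientations. For every fixed rational $p$ with $0<p<1$, it is $\SP$-hard to compute the probability that a cograph remains connected when its edges fail independently with probability $p$.
\end{corollary}
\begin{proof}
For a connected graph $G$, the three quantities are $T_G(1,2)$, $T_G(0,2)$ and $(1-p)^{n-1}p^{|E|-n+1}T_G(1,1/p)$; see~\cite{Wel}. None of the three points is special. The first two problems are clearly in $\SP$. \qed
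\end{proof}

It follows that the running time in~\cite{GHN} cannot be lowered to $\exp(n^{o(1)})$, unless every problem in $\SP$ can be solved within such a bound. Our reductions enlarge the instances by a polynomial of high degree, so they do not identify the best possible exponent.

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{lem:round}.}
Statement (i) follows from the triangle inequality. For (ii), let $\omega_1,\dots,\omega_g$ be the fixed integral basis. Choose a positive integer $\delta$ such that $\delta q$, $\delta y$ and $\delta/y$ lie in $\mathcal O_K$. Put $\alpha'=\delta^\Delta\alpha\in\mathcal O_K$ and $\beta'=\delta^\Delta\beta$. All conjugates of $\alpha'$ have modulus $2^{O(\Delta)}$. Hence the coordinates of $\alpha'$ are integers of modulus at most $A=2^{c_1\Delta}$, for an integer constant $c_1\ge1$.

Let $\gamma\in\mathcal O_K$ be non-zero, with coordinates of modulus at most $2A$. Its conjugates have modulus $2^{O(\Delta)}$, and their product is a non-zero integer. So each conjugate has modulus at least $2^{-O(\Delta)}$. Moreover, $\mathrm N(\mathfrak p)^{\ord_{\mathfrak p}(\gamma)}$ divides that product for every $\mathfrak p$. At either kind of place we conclude that $|\gamma|\ge\varepsilon=2^{-c_2\Delta}$, for an integer constant $c_2$.

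Take $C$ so large that the hypothesis implies $|\alpha'-\beta'|\le\varepsilon/20$. It suffices to find some $\gamma=\sum_ia_i\omega_i$, with integers $-A\le a_i\le A$, such that $|\gamma-\beta'|\le\varepsilon/2$. Indeed, then $|\gamma-\alpha'|<\varepsilon$, so $\gamma=\alpha'$. We find $\gamma$ by integer linear programming with a fixed number of variables, which takes polynomial time~\cite{Len}.

Suppose that the place comes from an embedding $\sigma$. Approximate $\sigma(\beta')$ and the numbers $\sigma(\omega_i)$ by Gaussian rationals, with error at most $\varepsilon/(100gA)$. Require that the resulting approximation of $\sigma(\gamma-\beta')$ has real and imaginary parts in $[-\varepsilon/10,\varepsilon/10]$. This approximation is accurate to within $\varepsilon/50$. So $\alpha'$ is feasible, and every feasible $\gamma$ satisfies $|\gamma-\beta'|\le\varepsilon/2$.

Suppose that the place comes from a prime ideal $\mathfrak p$. Let $t=O(\Delta)$ be the least integer with $\mathrm N(\mathfrak p)^{-t}\le\varepsilon/2$. Write $\beta'=\beta''/v$, where $\beta''\in\mathcal O_K$ and $v$ is a positive integer. The condition $|\gamma-\beta'|\le\varepsilon/2$ is equivalent to
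\[
v\gamma-\beta''\in\mathfrak p^{\,t+\ord_{\mathfrak p}(v)}.
\]
A $\mathbb Z$-basis of this ideal can be computed in polynomial time, by repeated multiplication and reduction to Hermite normal form. The condition then becomes a system of linear equations in the $a_i$ and $g$ further integer variables. It is satisfied by $\alpha'$. \qed

\paragraph{Proof of Lemma~\ref{lem:bins}.}
We adapt the construction of Garey and Johnson for {\sc 4-Partition}~\cite{GJ}. Counting the perfect matchings of a bipartite graph is $\SP$-hard~\cite{Val}. Take a bipartite graph with $m$ edges and no isolated vertex, whose two sides are copies of $[n]$. Create the following items, each described by a vector of six non-negative integers.
\begin{itemize}
\item Each edge $(i,j)$ has one item $(1,0,0,n-i,n-j,0)$.
\item Each left vertex $i$ has one \emph{active} item $(0,1,0,i,0,1)$ and $\deg(i)-1$ \emph{passive} items $(0,1,0,i,0,0)$.
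\item Each right vertex $j$ has one active item $(0,0,1,0,j,0)$ and $\deg(j)-1$ passive items $(0,0,1,0,j,1)$.
\end{itemize}
The vectors sum to $m\cdot(1,1,1,n,n,1)$. Read each vector as an integer in base $mn+1$, and let $B$ be the integer that corresponds to $(1,1,1,n,n,1)$. All these integers are positive and less than $(mn+1)^6$, so they can be written in unary.

No carries occur when items are added. A set of items therefore has total size $B$ exactly when it consists of the item of one edge $(i,j)$, one item of the left vertex $i$ and one item of the right vertex $j$, with the last two both active or both passive. In a balanced partition, the edges that are grouped with active items thus form a perfect matching.

Conversely, fix a perfect matching. The edge items can be placed in the $m$ bins in $m!$ ways, and the places of the active items are then forced. The passive items of each vertex $v$ can be distributed over its unmatched edges in $(\deg(v)-1)!$ ways. So the answer to the instance is the number of perfect matchings multiplied by $m!\prod_v(\deg(v)-1)!$. \qed

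\end{document}
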